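# Păun's regularity theorem from one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Păun's theorem on the $C^{1,\gamma}$ regularity of solutions to degenerate complex Monge–Ampère equations. Earlier proofs first bound approximate solutions from below by an estimate of Kołodziej type, and then bound their Laplacians. We show that the first step is unnecessary: a lower bound is needed only at the maximum point of the Laplacian estimate, and there the equation supplies it. One application of the comparison principle then identifies the limit.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and write $dd^c=i\partial\bar\partial$. A function $v\not\equiv-\infty$ is *quasi-psh* if it is locally the sum of a plurisubharmonic function and a smooth one. It is *$\theta$-psh* if moreover $\theta+dd^cv\ge0$. Monge–Ampère measures of bounded functions are those of Bedford–Taylor [BT].

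**Theorem.** *Let $\alpha\ge 0$ be a smooth closed $(1,1)$-form with $\int_X\alpha^n>0$, and let $\psi_1,\psi_2$ be quasi-psh. Let $\varphi$ be a bounded $\alpha$-psh solution of*
$$(\alpha+dd^c\varphi)^n=e^{\psi_1-\psi_2}\,\omega^n. \tag{1}$$
*Then for each $\gamma\in[0,1)$ there is a closed analytic set $Y_\gamma\subsetneq X$ such that $\varphi\in C^{1,\gamma}_{\rm loc}(X\setminus Y_\gamma)$.*

This contains the main theorem of [P]. Păun assumes that $\omega^n/\alpha^n\in L^{\varepsilon_0}$, that $e^{\psi_1-\psi_2}\in L^p$ for some $p>1$, and that the total masses agree. Under those hypotheses (1) was already known to have a bounded solution, unique up to a constant [EGZ], and his theorem concerns the regularity of that solution. Like him, we do not reprove its existence. Our proof applies to any bounded solution and uses neither integrability hypothesis. Section 5 recovers his description of $Y_\gamma$ and his corollary on smoothness.

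### Earlier proofs

Păun regularizes the data and solves the resulting equations by Yau's theorem. He bounds the solutions uniformly and passes to the limit using Kołodziej's theory as extended in [EGZ]. His Laplacian estimate takes place on a modification of $X$ that resolves the poles of a Kähler current given by Demailly–Păun [DP].

A streamlined version of the Laplacian estimate is in [BBEGZ, Appendix B]. Di Nezza–Lu [DL] replace the uniform bound by a weighted one, proved with generalized capacities. Guedj–Lu [GL] obtain such bounds with envelopes. Guyett–Mc Gowan [GM] treat big classes and locally Hölder densities by a much longer argument.

The closest work, and the most direct treatment of bounded solutions that I know, is by Badiane–Lu–Zeriahi [BLZ, §3.2]. They insert a smoothing of $\varphi$ itself into an Aubin–Yau equation, and we use this approximation scheme. Although they start from a bounded solution, they still need an estimate of Kołodziej type for the approximants. Their limit argument and their Laplacian estimate both depend on it.

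### What is new

The contribution is the proof. It has two new steps.

1. Proposition 2 is a second-order estimate that assumes no lower bound for the solution.
2. Step 3 of Section 4 proves convergence of the approximants without any a priori estimate.

| Step | [P] | [BLZ] | Here |
|---|---|---|---|
| Lower bound for approximants | uniform estimate of [EGZ] | envelopes and the uniform estimate of [GL] | none |
| Passage to the limit | stability theory | envelopes; minimum, maximum and domination principles | one comparison inequality |
| Differential inequality | Aubin–Yau–Siu | Aubin–Yau–Siu | Bochner's, proved in one line |
| Kähler current | logarithmic poles, then a resolution | analytic singularities | any Kähler current, constructed in §3 |

Several ideas are borrowed. Using a Kähler current as a barrier goes back to Tsuji [T]. Absorbing $dd^c\psi_2$ by a trace inequality is Păun's idea, and the weight $2\psi_2$ appears in [DL]. Lemma 3 is due to Demailly–Păun, and we prove it by the method of Lamari [L], Chiose [C] and Popovici [Po].

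### Standard facts

Besides linear elliptic theory, Hodge theory and Hahn–Banach, we use five textbook facts. Here $\theta$ is a Kähler form.

**(A) Aubin–Yau** [A, Y]. For $\lambda>0$ and a smooth positive volume form $\mu$, there is a smooth $u$ with $\theta+dd^cu>0$ and $(\theta+dd^cu)^n=e^{\lambda u}\mu$. The harder case $\lambda=0$ is not used.

**(B) Smoothing** [D, BK]. Every $\theta$-psh function is the decreasing limit of smooth $\theta$-psh functions.

**(C) Compactness** [GZ]. The $\theta$-psh functions with supremum $0$ form a compact subset of $L^1(X)$.

**(D) Comparison** [BT, GZ]. If $u,v$ are bounded and $\theta$-psh, then
$$\int_{\{u<v\}}(\theta+dd^cv)^n\le\int_{\{u<v\}}(\theta+dd^cu)^n .$$

**(E) Hörmander–Bombieri** [H, §4.4]. If $\Psi$ is quasi-psh, the points near which $e^{-\Psi}$ is not integrable form a proper closed analytic subset of $X$.

## 2. The estimate

For a Kähler form $\eta=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$, write $|\xi|_\eta^2=\sum g_{j\bar k}\xi_j\bar\xi_k$ and $\operatorname{Ric}\eta=-dd^c\log\det g$. A semipositive $(1,1)$-form $\sigma$ satisfies $\sigma\le(\operatorname{tr}_\eta\sigma)\,\eta$, since each eigenvalue is at most the sum of all of them.

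**Lemma 1 (Bochner's inequality).** *Let $\xi\ne0$ be a constant $(1,0)$ vector field in a chart. If $\operatorname{Ric}\eta\le c\,\eta$ at a point $x$, then $\operatorname{tr}_\eta dd^c\log|\xi|^2_\eta\ge-c$ at $x$.*

*Proof.* Rescale $\xi$ and change coordinates linearly so that $g(x)=I$ and $\xi=\partial_1$. Since $\eta$ is closed, $\partial_jg_{1\bar1}=\partial_1g_{j\bar1}$ and $\partial_j\partial_{\bar j}g_{1\bar1}=\partial_1\partial_{\bar1}g_{j\bar j}$. So at $x$,
$$\sum_j\partial_j\partial_{\bar j}\log g_{1\bar1}
=\sum_j\partial_1\partial_{\bar1}g_{j\bar j}-\sum_j|\partial_1g_{j\bar1}|^2
\ \ge\ \sum_j\partial_1\partial_{\bar1}g_{j\bar j}-\sum_{j,k}|\partial_1g_{j\bar k}|^2 .$$
The last expression is $\partial_1\partial_{\bar1}\log\det g\ge-c$. ∎

Cover $X$ by finitely many charts, each relatively compact in a larger chart. By compactness, every large constant $K>0$ satisfies
$$\operatorname{Ric}\omega\le K\omega,\qquad dd^c\log|\xi|_\omega^2\le K\omega \tag{2}$$
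for all nonzero constant vector fields $\xi$ in these charts.

**Proposition 2.** *Let $K$ satisfy (2). Let $\theta$ and $\eta=\theta+dd^cu$ be Kähler forms with*
$$\eta^n=e^{u-w+a}\,\omega^n,$$
*where $u,w,a$ are smooth. Let $\tau$ be quasi-psh. Assume that $a\le0$, that $\tau\le w$, and that*
$$dd^ca\ge-K\omega,\qquad\theta+dd^cw\ge-K\omega,\qquad\theta+dd^c\tau\ge(3K+2n)\,\omega .$$
*Then*
$$\eta\le e^{2u-w-\tau}\,\omega .$$

*Proof.* Put $\sigma=\theta+dd^cw+2K\omega\ge0$. The equation gives
$$\operatorname{Ric}\eta=\operatorname{Ric}\omega-\eta+\theta+dd^cw-dd^ca\ \le\ \sigma\ \le\ (\operatorname{tr}_\eta\sigma)\,\eta. \tag{3}$$

On the $\omega$-unit sphere bundle of $T^{1,0}X$, consider
$$H=\log\frac{|\xi|_\eta^2}{|\xi|_\omega^2}-2u+w+\tau .$$
This function is upper semicontinuous, so it attains a finite maximum at some $(x,\xi)$. We must show that $H(x,\xi)\le0$.

Extend $\xi$ as a constant vector field in one of the charts. Then $H$ becomes a quasi-psh function near $x$ with a maximum at $x$. By (2) and the hypothesis on $\tau$,
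$$\begin{aligned}
dd^cH&\ge dd^c\log|\xi|^2_\eta-K\omega-2\eta+(\theta+dd^cw)+(\theta+dd^c\tau)\\
&\ge dd^c\log|\xi|^2_\eta+\sigma-2\eta+2n\,\omega=:\beta .
\end{aligned}$$
The form $\beta$ is smooth and closed, and $\beta\le0$ at $x$. Otherwise the restriction of $H$ to a small complex disc centred at $x$ would be strictly subharmonic with an interior maximum.

Take the trace with respect to $\eta$. By Lemma 1 and (3), the first two terms of $\beta$ together have nonnegative trace. Therefore
$$\operatorname{tr}_\eta\omega\le1\quad\text{at }x .$$
So at $x$ all eigenvalues of $\eta$ with respect to $\omega$ are at least $1$, and hence each is at most their product. This gives
$$1\le\frac{|\xi|^2_\eta}{|\xi|^2_\omega}\le\frac{\eta^n}{\omega^n}\le e^{u-w}\quad\text{at }x. \tag{4}$$

We use (4) twice. Its upper bound gives $H(x,\xi)\le\tau(x)-u(x)$. Its two ends give $u(x)\ge w(x)\ge\tau(x)$. Hence $H(x,\xi)\le0$. ∎

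The second use of (4) is what replaces the uniform estimate.

## 3. A Kähler current

The barrier $\tau$ comes from the following special case of [DP]. We include a proof so that no part of the difficulty is left in a citation.

**Lemma 3.** *There are $\delta>0$ and a quasi-psh function $\rho$ with $\alpha+dd^c\rho\ge\delta\omega$.*

*Proof.* Put $V=\int\alpha^n$ and $\delta=V/(n\int\alpha^{n-1}\wedge\omega)$. Let $E$ be the space of smooth real $(n-1,n-1)$-forms. Let $P\subset E$ be the cone of semipositive forms and $N\subset E$ the kernel of $dd^c$. We first show that
$$\ell(\Omega):=\int(\alpha-\delta\omega)\wedge\Omega\ge0\qquad\text{for }\Omega\in N\cap P. \tag{5}$$

After adding a small multiple of $\omega^{n-1}$ and rescaling, we may assume that $\mu=\omega\wedge\Omega$ is a positive volume form of mass $1$. For $0<\varepsilon\le1$ let $\theta=\alpha+\varepsilon\omega$. By (A), there is a Kähler form $\eta=\theta+dd^cu$ with $\eta^n=e^{\varepsilon u}\mu$.

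Put $t=\operatorname{tr}_\eta\omega$. Since $\omega\le t\eta$, we have $\eta\wedge\Omega\ge t^{-1}\mu$. Also $n\,\eta^{n-1}\wedge\omega=te^{\varepsilon u}\mu$. Stokes' theorem, Cauchy–Schwarz and Jensen's inequality give, in turn,
$$n\int\theta\wedge\Omega\int\theta^{n-1}\wedge\omega
\ \ge\int t^{-1}\mu\int te^{\varepsilon u}\mu
\ \ge\Big(\int e^{\varepsilon u/2}\mu\Big)^2\ge e^{\varepsilon\int u\,\mu}.$$
As $u$ is $(\alpha+\omega)$-psh, (C) gives $\int u\,\mu\ge\sup u-C$ with $C$ independent of $\varepsilon$. Moreover $e^{\varepsilon\sup u}\ge\int\eta^n\ge V$. So the right side is at least $Ve^{-C\varepsilon}$, and letting $\varepsilon\to0$ proves (5).

Every form in $E$ becomes semipositive after adding a large multiple of $\omega^{n-1}\in N$, so $E=N+P$. By the M. Riesz form of the Hahn–Banach theorem, $\ell|_N$ extends to a linear functional $T$ on $E$ that is nonnegative on $P$. Positivity makes $T$ continuous in the sup norm, so $T$ is a positive $(1,1)$-current.

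The current $S=T-(\alpha-\delta\omega)$ vanishes on $N$. If $\Gamma$ is a closed real $(2n-2)$-form, then $\partial\Gamma^{n-1,n-1}=-\bar\partial\Gamma^{n,n-2}$, so $\Gamma^{n-1,n-1}\in N$. Thus $S$ annihilates all closed forms and is $d$-exact. By the $\partial\bar\partial$-lemma, $S=dd^c\rho$ for a real distribution $\rho$. Then $\alpha+dd^c\rho=T+\delta\omega\ge\delta\omega$, and in particular $\rho$ is given by a quasi-psh function. ∎

## 4. Proof of the theorem

Integrals of functions are taken against $\omega^n$.

**Step 1: normalization.** Choose $K$ satisfying (2) such that $\psi_1$ and $\psi_2$ are $K\omega$-psh. Take $\rho,\delta$ from Lemma 3, and multiply $\alpha,\varphi,\rho$ by
$$A=(4K+2n)/\delta .$$
Add constants to $\psi_1$ and $\psi_2$ so that (1) holds again and $\psi_1\le-1$. Since $\varphi$ is bounded, we can subtract a constant from $\rho$ so that $\rho\le\varphi$. Set
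$$w=\varphi+\psi_2,\qquad\tau=\rho+\psi_2,\qquad f=e^{\psi_1-w}.$$
Then
$$\tau\le w,\qquad\alpha+dd^c\tau\ge(3K+2n)\,\omega,\qquad(\alpha+dd^c\varphi)^n=e^\varphi f\,\omega^n .$$
By Stokes' theorem $\int e^\varphi f=\int\alpha^n$, so $f\in L^1$.

**Step 2: approximation.** By (B), choose smooth $(\alpha+K\omega)$-psh functions $w_j\downarrow w$ and smooth $K\omega$-psh functions $a_k\downarrow\psi_1$. The compact sets $\{a_k\ge0\}$ decrease to the empty set, so we may assume that $a_k\le0$.

By monotone convergence, $e^{\psi_1-w_j}\to f$ in $L^1$. For fixed $j$, dominated convergence gives $e^{a_k-w_j}\to e^{\psi_1-w_j}$ in $L^1$. After replacing $(a_k)$ by a subsequence, we therefore have
$$f_j:=e^{a_j-w_j}\longrightarrow f\quad\text{in }L^1 .$$

Let $\theta_j=\alpha+\omega/j$. By (A) there are smooth $\theta_j$-psh functions $u_j$ with
$$(\theta_j+dd^cu_j)^n=e^{u_j}f_j\,\omega^n .$$
Proposition 2 applies to $\theta_j,u_j,w_j,a_j$ and $\tau$. Since $w_j\ge w$, it gives
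$$0<\theta_j+dd^cu_j\le e^{2u_j-w-\tau}\,\omega. \tag{6}$$

**Step 3: convergence.** Let $D_j=\{u_j<\varphi\}$. Since $\theta_j\ge\alpha$, (D) gives
$$\int_{D_j}e^\varphi f\le\int_{D_j}(\theta_j+dd^c\varphi)^n\le\int_{D_j}e^{u_j}f_j .$$
Consequently
$$\begin{aligned}
\int_X|e^{u_j}-e^\varphi|\,f_j
&=\int_X(e^{u_j}-e^\varphi)f_j+2\int_{D_j}(e^\varphi-e^{u_j})f_j\\
&\le\int_X\theta_j^n-\int_Xe^\varphi f_j+2\int_Xe^\varphi|f_j-f| .
\end{aligned}$$
The right side tends to $\int\alpha^n-\int e^\varphi f=0$. Also $f_j\ge e^{\psi_1-w_1}$, a fixed function that is positive almost everywhere. Hence $u_j\to\varphi$ almost everywhere along a subsequence.

The $u_j$ are $(\alpha+\omega)$-psh. By (C), along a further subsequence $u_j-\sup u_j$ converges in $L^1$ and almost everywhere. So $\sup u_j$ has a finite limit. It follows that $u_j\le C$ and $u_j\to\varphi$ in $L^1$.

**Step 4: conclusion.** Put $\Psi=\rho+2\psi_2$. Since $u_j\le C$ and $\varphi$ is bounded, (6) becomes
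$$0<\theta_j+dd^cu_j\le C'e^{-\Psi}\omega, \tag{7}$$
with $C'$ independent of $j$.

Fix $q>2n/(1-\gamma)$, and let $Y_\gamma$ be the set of points near which $e^{-q\Psi}$ is not integrable. By (E), it is a proper closed analytic set. By (7), $\Delta_\omega u_j$ is bounded in $L^q_{\rm loc}(X\setminus Y_\gamma)$, so its distributional limit $\Delta_\omega\varphi$ lies in that space. Linear elliptic regularity and the Sobolev embedding give
$$\varphi\in W^{2,q}_{\rm loc}(X\setminus Y_\gamma)\subset C^{1,\gamma}_{\rm loc}(X\setminus Y_\gamma).$$
Finally, $\varphi$ equals its continuous representative at every point of $X\setminus Y_\gamma$, because a quasi-psh function is the limit of its averages over small balls. ∎

## 5. Two complements

Neither is needed for the theorem. We return to the original, unscaled $\alpha,\varphi,\rho$. Any pair $(\rho,\delta)$ as in Lemma 3 may be used, and $A=(4K+2n)/\delta$.

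**The exceptional set.** In [P], $Y_\gamma$ comes from a Lelong upper level set of $\psi_2$ plus a multiple of the barrier. Our argument gives the same description.

Let $0<s\le1$. In Proposition 2, replace the Hessian hypothesis on $\tau$ by $s(\theta+dd^c\tau)\ge(3K+2n)\omega$, and use
$$H=\log\frac{|\xi|^2_\eta}{|\xi|^2_\omega}-(u-w)-s(u-\tau).$$
Since $(1+s)\eta\le2\eta$, we still have $dd^cH\ge\beta$. So (4) holds at the maximum, where it gives $H\le s(\tau-u)\le0$.

Scaling by $A/s$ in Step 1 now yields (7) with $\Psi=A\rho+(1+s)\psi_2$. Normalize Lelong numbers by $\nu(\log|z|,0)=1$. By Skoda's theorem [Sk], $e^{-q\Psi}$ is integrable near $x$ when $q\,\nu(\Psi,x)<2$. Taking $s$ small and $q$ close to $2n/(1-\gamma)$, we see that the theorem holds with
$$Y_\gamma=\{x:\ \nu(\psi_2+A\rho,x)\ge(1-\gamma)/n\}.$$
This set is analytic by Siu's theorem [Si].

**Smoothness.** Suppose that $\psi_1,\psi_2$ are smooth outside a proper analytic set, as in the corollary of [P]. By [D], after decreasing $\delta$ we may choose $\rho$ smooth outside a proper analytic set too. Off the union of these sets, (7) shows that $\Delta_\omega\varphi$ is locally bounded. A continuous psh solution with bounded Laplacian and smooth positive density has Hölder continuous second derivatives [W]. Schauder theory then shows that $\varphi$ is smooth there.
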